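# RSK for every Coxeter element: d-complete posets, cylindric partitions and arbitrary quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Young diagram and every Coxeter element, Dequêne constructed a Greene–Kleitman bijection from fillings to reverse plane partitions. We extend this theorem to all d-complete posets, including those of wild type, and to cylindric shapes with arbitrary affine Coxeter elements. We also prove a version for every loop-free quiver. The proofs label the irreducible components of one variety in two ways and use no classification of posets.

## 1. Introduction

### 1.1 Notation

Let $Q$ be a finite quiver without loops, with vertex set $I$. Representations are over $\mathbb C$. Let $(\alpha_i)$ be the standard basis of $\mathbb Z^I$, which we order coordinatewise. Put
$$q(d)=\sum_i d_i^2-\sum_{i\to j}d_id_j,\qquad (d,e)=q(d+e)-q(d)-q(e),\qquad s_id=d-(d,\alpha_i)\alpha_i .$$

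A *Jordan type* is a tuple of partitions $\lambda=(\lambda^i)_{i\in I}$. Its $k$-th *column* $\lambda_{[k]}\in\mathbb N^I$ counts, for each $i$, the parts of $\lambda^i$ that are at least $k$. Jordan types thus correspond to weakly decreasing, eventually zero sequences in $\mathbb N^I$. Put
$$|\lambda|=\sum_k\lambda_{[k]},\qquad q(\lambda)=\sum_k q(\lambda_{[k]}).$$

Following [GPT], let $J(M)$ be the Jordan type of a general nilpotent endomorphism of a representation $M$. Fix nilpotent operators $(N_i)$ of type $J(M)$. We call $M$ *canonically recoverable* if a general representation commuting with these operators is isomorphic to $M$.

### 1.2 Known results

- Dequêne [D1, D2, D3] proved that for each Young diagram $\mu$ and each Coxeter element $c$, a map $\mathrm{RSK}_{\mu,c}$ defined by Greene–Kleitman invariants is a bijection from fillings to reverse plane partitions. This map is $J$ for a quiver of type $A$. It includes Gansner's RSK, the Hillman–Grassl map and Dauvergne's scrambled RSK [Da]. Versions for other Weyl groups are proposed as a further direction in [D3].
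- Garver, Patrias and Thomas [GPT] proved that $J$ gives such a bijection for each minuscule poset and each orientation of its Dynkin diagram. They also treat order filters of minuscule posets, with orientations adapted to the filter.
- For d-complete posets, the counting identity is the Peterson–Proctor hook formula; see [NO]. Nguyen, Vulakh and Woodruff [NVW] constructed one RSK bijection for each such poset, by toggles and without a Coxeter parameter.
- For cylindric partitions, the counting identity is Borodin's [B]. Langer [L] gave one bijection, by growth diagrams.

To my knowledge, bijectivity of $J$ onto reverse plane partitions was previously known only in the finite-type cases of the first two items.

### 1.3 d-complete posets

Let $\Gamma$ be a simple graph on $I$. Let $\Lambda:\mathbb Z^I\to\mathbb Z$ be linear with all $\Lambda(\alpha_i)\ge0$. Let $i_1,\dots,i_n$ be a word such that
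$$\Lambda(\alpha_{i_p})-(\alpha_{i_1}+\dots+\alpha_{i_{p-1}},\alpha_{i_p})=1\qquad(1\le p\le n).\tag{1}$$
Its *heap* is the set $P=\{1,\dots,n\}$, with the order generated by $p\prec p'$ whenever $p<p'$ and $i_p,i_{p'}$ are equal or adjacent. The *colour* of $p$ is $i_p$, and each colour class is a chain. The *hook vector* of $p$ is
$$h_p=s_{i_n}\cdots s_{i_{p+1}}\alpha_{i_p}.$$

By results of Proctor and Stembridge, every d-complete poset is the order dual of such a heap, with its usual colours and hooks [NO, §2.2]. Here $\Gamma$ is its top forest, whose orientations correspond to Coxeter elements. Young diagrams, shifted shapes, rooted trees and minuscule posets are examples. Every tree occurs as $\Gamma$.

A *reverse plane partition* is an order-preserving map $\pi:P\to\mathbb N$. It is determined by its Jordan type $\lambda(\pi)$, where $\lambda(\pi)^i$ lists the values of $\pi$ on colour $i$.

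**Theorem A.** Let $Q$ be any orientation of $\Gamma$.

1. The $h_p$ are distinct. Each is the dimension vector of a unique indecomposable $M_p$, and $\operatorname{End}M_p=\mathbb C$.
2. For $f\in\mathbb N^P$ put $M(f)=\bigoplus_pM_p^{f(p)}$. There is a unique reverse plane partition $\pi=\mathrm{RSK}_{P,Q}(f)$ with $\lambda(\pi)=J(M(f))$. The map $\mathrm{RSK}_{P,Q}$ is a bijection from $\mathbb N^P$ to the reverse plane partitions of $P$.
3. Every $M(f)$ is canonically recoverable. This describes the inverse bijection.
4. There are finite sets $\mathcal S_{i,k}\subset\mathbb N^P$, independent of $f$, such that the sum of the $k$ largest values of $\mathrm{RSK}_{P,Q}(f)$ on colour $i$ is
$$\max_{s\in\mathcal S_{i,k}}\sum_p s(p)f(p).$$

Part 4 generalizes the Greene–Kleitman formula. The sets $\mathcal S_{i,k}$ are given in §3.4 by minors rather than by paths. The proof of Theorem A does not use the hook formula, so it also gives a new proof of that formula.

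*Example.* For the shifted shape $(3,2)$, take $\Lambda(d)=d_1$, the word $1,2,3,4,2$, and the arrows $1\to2$, $3\to2$, $2\to4$. The image of $f$ is
$$\big(f_1,\ \ f_1+\min(f_2,f_5),\ \ f_1+f_2+f_3,\ \ f_1+f_2+f_4,\ \ f_1+f_3+f_4+\max(f_2,f_5)\big).$$

### 1.4 Arbitrary quivers

We use the following form of Kac's theorem [K].

> The set of roots is stable under the $s_i$, and each root is positive or negative. An indecomposable of dimension $\beta$ exists if and only if $\beta$ is a positive root. It is unique if $q(\beta)=1$.
>
> For a positive root $\beta$, partition the constructible set $\operatorname{Ind}(\beta)\subset\operatorname{Rep}(Q,\beta)$ of indecomposables into finitely many irreducible, locally closed, $GL(\beta)$-stable sets $S$ on which $\dim\operatorname{End}$ has a constant value $e(S)$. Then
> $$\dim S-\dim GL(\beta)+e(S)\le 1-q(\beta),\tag{2}$$
> with equality for exactly one piece, denoted $S_\beta$.

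A *Kostant partition* of $d$ is a multiset $m=\{\beta_1,\dots,\beta_r\}$ of positive roots with sum $d$. Put $q(m)=\sum_a q(\beta_a)$. Let $J(m)$ be the value of $J(X_1\oplus\dots\oplus X_r)$ at a general point of $\prod_aS_{\beta_a}$.

**Theorem B.** Let $Q$ be any quiver without loops.

1. For every $d\in\mathbb N^I$, the minimum of $q(m)$ over Kostant partitions of $d$ equals the minimum of $q(\lambda)$ over Jordan types of size $d$. The map $J$ is a bijection between the two sets of minimizers.
2. Let $\ell:\mathbb Z^I\to\mathbb R$ be linear with $\ell(\beta)\le q(\beta)$ for all positive roots $\beta$. Then $E=\{d\in\mathbb N^I:q(d)=\ell(d)\}$ is a sublattice of $\mathbb N^I$. The map $J$ is a bijection from finite multisets of roots in $E$ to Jordan types with all columns in $E$. Direct sums of indecomposables whose dimension vectors are real roots in $E$ are canonically recoverable.

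By Birkhoff's theorem, the Jordan types in part 2 are the finitely supported order-reversing maps from the join-irreducibles of $E$ to $\mathbb N$. So they are again reverse plane partitions.

For Dynkin quivers, including $E_8$, part 2 applies to every face of the convex hull of $0$ and the positive roots that avoids $0$. For affine quivers, it applies to every minuscule weight of the underlying finite root system.

### 1.5 Cylindric partitions

In affine type $A$ we obtain a purely combinatorial statement. Fix $n\ge2$ and two $n$-periodic sequences $\varepsilon_a\in\{+1,-1\}$ and $o_a\in\{\leftarrow,\rightarrow\}$, indexed by $a\in\mathbb Z$. The symbol $o_a$ orients the edge between vertices $a-1$ and $a$. Nonconstant sequences $o$ correspond to Coxeter elements of the affine symmetric group. Constant ones are also allowed.

A *cylindric partition* of profile $\varepsilon$ is an $n$-periodic sequence of partitions $(\lambda^i)$ such that $\lambda^a/\lambda^{a-1}$ is a horizontal strip when $\varepsilon_a=+1$, and $\lambda^{a-1}/\lambda^a$ is one when $\varepsilon_a=-1$.

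A *box* is a pair $(a,b)$ with $a<b$, $\varepsilon_a=+1$ and $\varepsilon_b=-1$. A *filling* is an $\mathbb N$-valued function on boxes that is invariant under translation by $(n,n)$ and nonzero on finitely many orbits.

Define two total orders.

- On $\mathbb Z\cup\{-\infty\}$: for $a<a'$, put $a\prec_La'$ if $o_{a'}={\leftarrow}$, and $a'\prec_La$ otherwise.
- On $\mathbb Z\cup\{\infty\}$: for $b'<b$, put $b'\prec_Rb$ if $o_{b'}={\leftarrow}$, and $b\prec_Rb'$ otherwise.

Order pairs $(a,b)$ by the product of these orders. Given a filling $f$ and a partition $\nu$, let $R_i(f,\nu)$ be the weighted poset consisting of:

- the boxes with $a\le i<b$ and $f(a,b)>0$, with weights $f(a,b)$;
- mutually incomparable copies of $(-\infty,\infty)$, one of weight $\nu_j$ for each part of $\nu$.

For a weighted poset $R$, let $\mathrm{GK}(R)$ be the partition whose first $k$ parts sum to the largest weight of a union of $k$ chains.

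**Theorem C.** For all $\varepsilon$ and $o$, the map
$$(f,\nu)\longmapsto\big(\mathrm{GK}(R_i(f,\nu))\big)_{i\in\mathbb Z}$$
is a bijection from pairs (filling, partition) to cylindric partitions of profile $\varepsilon$.

The bijection theorem of [D2] is the restriction of Theorem C to $\lambda^0=\varnothing$. This condition says that $\nu=\varnothing$ and that $f$ is supported on the orbits of boxes with $1\le a<b\le n$. In the notation of [D2], put $\varepsilon_a=+1$ for $a\in\mathbf B$, and put $o_a={\leftarrow}$ when $a$ lies in the increasing part of the cycle $c$. Then $\mathrm{AR}_i(c)$ is the Hasse diagram of our order on $\{1,\dots,i\}\times\{i+1,\dots,n\}$.

Section 6 also counts the distinct maps $\mathrm{RSK}_{\mu,c}$, which corrects the uniqueness assertion in [D2, Theorem 1].

**Sources of the method.** The two stratifications used below underlie Hua's formula [H], whose leading term contains the numerical part of Theorem B(1). Obtaining a bijection from two labellings of irreducible components follows Steinberg's approach to the Robinson–Schensted correspondence [St].

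## 2. Two stratifications

Let $r(M)$ be the number of indecomposable summands of $M$, counted with multiplicity. The algebra $\operatorname{End}M/\operatorname{rad}$ is a product of matrix algebras whose sizes sum to $r(M)$. An endomorphism is nilpotent exactly when its image in this product is. Hence the nilpotent endomorphisms form an irreducible variety of dimension $\dim\operatorname{End}M-r(M)$.

By semicontinuity of rank, $J(M)$ dominates the Jordan type of every nilpotent endomorphism of $M$ (see [GPT, §2]). In particular
$$\kappa(M):=J(M)_{[1]}$$
is the coordinatewise minimum of the dimension vectors of their kernels.

Fix $d\in\mathbb N^I$ and put $G=GL(d)$. Define
$$X(d)=\{(x,N):x\in\operatorname{Rep}(Q,d),\ N\text{ a nilpotent endomorphism of }x\}.$$
Let $Y_M\subset X(d)$ be the locus where $x\cong M$. Let $Z_\lambda\subset X(d)$ be the locus where $N$ has type $\lambda$.

**Lemma 1.** Both loci are irreducible, and
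$$\dim Y_M=\dim G-r(M),\qquad \dim Z_\lambda=\dim G-q(\lambda).$$
Consequently $q(J(M))\le r(M)$, with equality if and only if $M$ is canonically recoverable.

*Proof.* The set $Y_M$ is a homogeneous bundle over an orbit of dimension $\dim G-\dim\operatorname{End}M$. Its fibre is the variety of nilpotent endomorphisms of $M$. This proves the claims about $Y_M$.

Linear maps intertwining nilpotent operators of types $\sigma$ and $\tau$ form a space of dimension $\sum_k\sigma'_k\tau'_k$, where primes denote conjugate partitions. So $Z_\lambda$ is a vector bundle of rank $\sum_k\sum_{i\to j}(\lambda_{[k]})_i(\lambda_{[k]})_j$ over an orbit of dimension $\dim G-\sum_k\sum_i(\lambda_{[k]})_i^2$. This proves the claims about $Z_\lambda$.

A dense open subset of $Y_M$ lies in $Z_{J(M)}$, which gives the inequality. Equality holds exactly when this subset is dense in $Z_{J(M)}$. By $G$-homogeneity, that is canonical recoverability. ∎

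## 3. Proof of Theorem A

In wild type, the relevant components of $X(d)$ need not have maximal dimension. We isolate them by bounding $\ker N$.

### 3.1 Bounded kernels

**Lemma 2.** If every indecomposable summand of $M'$ occurs in $M$, then $\kappa(M')\le\kappa(M)$.

*Proof.* Let $N$ be a general nilpotent endomorphism of $M$. Fix any ordered decomposition of $M$ into indecomposables. After conjugating $N$ by an automorphism, we may assume it is strictly upper triangular modulo the radical.

(a) Suppose $M=M'\oplus M''$, with the summands of $M'$ listed first. Write
$$N=\begin{pmatrix}N_{11}&N_{12}\\N_{21}&N_{22}\end{pmatrix}.$$
Then $N_{11}$ and $N_{22}$ are nilpotent, and $N_{21}$ is radical. For general $z\ne0$, replacing $N_{22}$ by $N_{22}+z$ does not increase the kernel dimension at any vertex. The new kernel is isomorphic to that of
$$N_{11}-N_{12}(N_{22}+z)^{-1}N_{21}.$$
This endomorphism of $M'$ agrees with $N_{11}$ modulo the radical, so it is nilpotent. Thus $\kappa(M')\le\kappa(M)$.

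(b) Suppose $M=X\oplus M_0$, with $X$ indecomposable and listed first. On $X\oplus X\oplus M_0$ define
$$N'(x',x,y)=(x,\,N(x',y)).$$
Modulo the radical, $N$ kills $X$, so $N'$ is strictly upper triangular. Hence $N'$ is nilpotent. Also $\ker N'\cong\ker N$. Thus $\kappa(X\oplus M)\le\kappa(M)$.

In general $M'$ is a summand of some $M^k$. Then (a) and repeated use of (b) give $\kappa(M')\le\kappa(M^k)\le\kappa(M)$. ∎

**Proposition 3.** Let $D\in\mathbb N^I$, and let $\ell$ be a linear form with
$$q(d)\ge\max(1,\ell(d))\qquad\text{for all nonzero } d \text{ with } 0\le d\le D.$$
Put $E=\{d:0\le d\le D,\ q(d)=\ell(d)\}$. Let $H$ be the set of roots $\beta\in E$ with $q(\beta)=1$ whose indecomposable $M_\beta$ has $\operatorname{End}M_\beta=\mathbb C$. Then $J$ is a bijection between

- the isomorphism classes of $M=\bigoplus_{\beta\in H}M_\beta^{f(\beta)}$ with $\kappa(M)\le D$, and
- the Jordan types with all columns in $E$.

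All these $M$ are canonically recoverable.

*Proof.* Fix any $d\in\mathbb N^I$. Let $U\subset X(d)$ be the open set where $\dim\ker N_i\le D_i$ for all $i$.

First, $U$ is the disjoint union of the $Z_\lambda$ with $\lambda_{[1]}\le D$. For these $\lambda$ we have $q(\lambda)\ge\ell(d)$, with equality exactly when all columns lie in $E$.

Second, $U$ is the disjoint union of the nonempty irreducible sets $Y_M\cap U$, taken over the $M$ with $\kappa(M)\le D$. Let $X$ be an indecomposable summand of such an $M$. By Lemma 2, all columns of $J(X)$ are at most $D$. Lemma 1 then gives
$$1\ \ge\ q(J(X))\ \ge\ \#\{\text{nonzero columns of }J(X)\}.$$
So $J(X)$ has one column. Hence all nilpotent endomorphisms of $X$ vanish, and $\operatorname{End}X=\mathbb C$. The dimension vector $\beta$ of $X$ equals $\kappa(X)\le D$, and $q(\beta)=1\ge\ell(\beta)$.

By Kac's theorem, only finitely many $M$ therefore occur. Each has $r(M)\ge\ell(d)$, with equality exactly when all its summands have dimension vectors in $H$.

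By Lemma 1, $\dim U\le\dim G-\ell(d)$. The components of $U$ of dimension $\dim G-\ell(d)$ are indexed by the members of size $d$ of either set in the statement. A general point of the component indexed by $M$ has type $J(M)$, so $J$ is the bijection between the two labellings. Finally $q(J(M))=\ell(d)=r(M)$, so $M$ is canonically recoverable. ∎

### 3.2 The quadratic form of a heap

Return to the setting of §1.3. The *colour vector* of a subset $A\subset P$ is $\sum_{p\in A}\alpha_{i_p}$. Let $D$ be the colour vector of $P$, and put
$$\ell(d)=(D,d)-\Lambda(d).$$

**Lemma 4.** For nonzero $d$ with $0\le d\le D$, we have $q(d)\ge\max(1,\ell(d))$. For $0\le d\le D$, we have $q(d)=\ell(d)$ if and only if $d$ is the colour vector of an upper set of $P$.

*Proof.* Put $F=q-\Lambda$. We prove the following for $0\le e\le D$, by induction on $n$:

- $q(e)\ge1$ unless $e=0$;
- $F(e)\ge0$, with equality exactly for the colour vectors of lower sets.

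The case $n=0$ is trivial. Let $i=i_n$ and $D'=D-\alpha_i$. A lower set contains $n$ exactly when it has $D_i$ elements of colour $i$. So if $e_i<D_i$, both claims follow from those for $P\setminus\{n\}$.

Suppose $e_i=D_i$, and put $e'=e-\alpha_i\le D'$. By (1),
$$F(e)-F(e')=(e',\alpha_i)+1-\Lambda(\alpha_i)=(e'-D',\alpha_i)=\sum_{j\text{ adjacent to }i}(D_j-e_j)\ \ge0 .$$
Thus $F(e)\ge0$. Equality holds exactly when $e'$ is the colour vector of a lower set of $P\setminus\{n\}$ containing all its elements with colour equal or adjacent to $i$. These are exactly the lower sets that remain lower sets after adding $n$.

Moreover $q(e)-q(e')=F(e)-F(e')+\Lambda(\alpha_i)\ge0$. So $q(e)\ge1$ if $e'\ne0$. If $e'=0$, then $q(e)=1$. This completes the induction.

In particular $F(D)=0$. Expanding gives $F(D-d)=q(d)-\ell(d)$, and the lemma follows by taking complements. ∎

Since colour classes are chains, inclusion of upper sets is equivalent to inequality of their colour vectors. The $k$-th column of $\lambda(\pi)$ is the colour vector of $\{p:\pi(p)\ge k\}$. Hence $\pi\mapsto\lambda(\pi)$ identifies reverse plane partitions with the Jordan types whose columns lie in $E$.

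### 3.3 Parts 1–3

By Lemma 4, Proposition 3 applies. It gives a bijection between reverse plane partitions and the set
$$\mathcal F=\Big\{f\in\mathbb N^H:\ \kappa\Big(\bigoplus_\beta M_\beta^{f(\beta)}\Big)\le D\Big\}.$$
It remains to show that $H$ consists of $n$ distinct vectors $h_p$, and that $\mathcal F=\mathbb N^H$.

By (1) and induction on $p$,
$$\Lambda(s_{i_1}\cdots s_{i_p}d)=\Lambda(d)-(\alpha_{i_1}+\dots+\alpha_{i_p},d).$$
For $\beta\in H$ this gives $\Lambda(s_{i_1}\cdots s_{i_n}\beta)=-\ell(\beta)=-1$. So $s_{i_1}\cdots s_{i_n}\beta$ is a negative root. The only positive root made negative by $s_i$ is $\alpha_i$. Hence $s_{i_{p+1}}\cdots s_{i_n}\beta=\alpha_{i_p}$ for some $p$, that is, $\beta=h_p$. Thus
$$H\subset\{h_1,\dots,h_n\}.$$

There are at least $\binom{L+n}{n}$ reverse plane partitions with values at most $L$, because every weakly increasing function on $\{1,\dots,n\}$ is one. They correspond to distinct $f\in\mathcal F$ with $\sum_\beta f(\beta)\le nL$. Only $O(L^{n-1})$ such functions have fewer than $n$ nonzero values. Taking $L$ large, we find $f_0\in\mathcal F$ with at least $n$ nonzero values.

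Therefore the $h_p$ are distinct, they all lie in $H$, and $f_0$ is positive everywhere. By Lemma 2, every $f$ satisfies
$$\kappa(M(f))\le\kappa(M(f_0))\le D.$$
So $\mathcal F=\mathbb N^H$. This proves parts 1–3. ∎

### 3.4 Part 4

Put $T=\bigoplus_pM_p$ and
$$\mathcal R=\operatorname{rad}\operatorname{End}T=\bigoplus_{p\ne p'}\operatorname{Hom}(M_p,M_{p'}).$$
Let $y$ act on $M_p$ by an indeterminate $y_p$, and let $u$ be a variable element of $\mathcal R$. For $1\le k\le\dim T_i$, consider the minors of size $\dim T_i-k$ of the operator $(y-u)_i$ on $T_i$. Let $\mathcal A_{i,k}$ be the set of $a\in\mathbb N^P$ such that $y^a$ occurs in one of them with a coefficient not identically zero on $\mathcal R$. Define
$$\mathcal S_{i,k}=\big\{\,((h_p)_i-a_p)_{p\in P}\ :\ a\in\mathcal A_{i,k}\big\}\subset\mathbb N^P .$$
For larger $k$, use the set for $k=\dim T_i$.

Fix $f$. Call an endomorphism $B$ of $T[[t]]$ *admissible* if
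$$B=\operatorname{diag}(z_pt^{f(p)})-u(t),\qquad z_p\in\mathbb C^*,\quad u(t)\in\mathcal R[[t]].$$

*Every admissible $B$ has cokernel $M(f)$ as a representation of $Q$.* Identify $M(f)$ with $\bigoplus_pM_p\otimes\langle1,t,\dots,t^{f(p)-1}\rangle$, and consider
$$T[[t]]\oplus M(f)\to T[[t]],\qquad(v,w)\mapsto Bv+w .$$
The finite filtration $\mathcal R^jT$ respects the decomposition of $T$, so it filters both sides. On the graded pieces $u(t)$ acts by zero, and the map is bijective by division with remainder. Hence the map is an isomorphism. Multiplication by $t$ on the cokernel is then a nilpotent endomorphism of $M(f)$.

*A general nilpotent endomorphism $N$ of $M(f)$ arises in this way.* The pair $(M(f),N)$ is the cokernel of $t-N$ on $M(f)[[t]]$. Modulo the radical, $N$ acts on each multiplicity space $\mathbb C^{f(p)}$ by a single Jordan block. Row and column operations over $\mathbb C[t]$ on these spaces turn $t-N$ into a sum of blocks $\operatorname{diag}(1,\dots,1,t^{f(p)})$, plus a radical term. Eliminate the invertible block indexed by the $1$'s by taking its Schur complement. Then add the identity of $M_p$ for each $p$ with $f(p)=0$. The result is admissible and has the same cokernel.

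By Smith normal form, the sum of the $k$ largest Jordan block sizes of $t$ on $\operatorname{coker}B_i$ is $\sum_p(h_p)_if(p)$ minus the least $t$-adic valuation of a minor of $B_i$ of size $\dim T_i-k$. This valuation is at least
$$\min_{a\in\mathcal A_{i,k}}\sum_pa_pf(p).$$
Equality holds for general $z$ and general constant $u$, since distinct $a$ give distinct monomials $z^a$. Maximizing over admissible $B$ proves part 4. ∎

## 4. Proof of Theorem B

**Part 1.** For a Kostant partition $m=\{\beta_1,\dots,\beta_r\}$ of $d$, let $X_m\subset X(d)$ be the locus where the indecomposable summands of $x$ have these dimension vectors. Components of a constructible set will mean components of its closure.

*Claim.* The set $X_m$ is constructible of dimension $\dim G-q(m)$. It has exactly one component of this dimension, and a general point of that component has Jordan type $J(m)$.

Put $G'=\prod_aGL(\beta_a)$, and embed $\prod_a\operatorname{Ind}(\beta_a)$ block diagonally in $\operatorname{Rep}(Q,d)$. The functions $\dim\operatorname{End}x$ and $J(x)$ are constructible, by constructibility of fibre dimension. Partition the product into finitely many irreducible, locally closed, $G'$-stable sets $S$ on which both functions are constant. Arrange that each $S$ lies in a product $\prod_aS_a$ of pieces from Kac's theorem.

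Write $e=\dim\operatorname{End}x$ for $x\in S$, and let $W_S=\{(x,N)\in X(d):x\in S\}$. All fibres of $W_S\to S$ are irreducible of dimension $e-r$. So $W_S$ has dimension $\dim S+e-r$ and exactly one component of that dimension. The general Jordan type on this component is the value of $J$ on $S$.

We have $X_m=\bigcup_SG\cdot W_S$. By the Krull–Schmidt theorem, a $G$-orbit that meets $S$ does so in finitely many $G'$-orbits, each of dimension $\dim G'-\sum_ae(S_a)$. So every nonempty fibre of the action map $G\times W_S\to X(d)$ has dimension
$$e+\dim G'-\sum_ae(S_a).$$
It follows that $G\cdot W_S$ has exactly one component of maximal dimension, with the same general Jordan type. By (2),
$$\dim G\cdot W_S=\dim G-r+\dim S-\dim G'+\sum_ae(S_a)\ \le\ \dim G-q(m).$$
Equality holds exactly when $S$ is dense in $\prod_aS_{\beta_a}$. There is exactly one such $S$. This proves the claim.

Now $X(d)$ is the finite disjoint union of the $X_m$, and also of the $Z_\lambda$. By the claim and Lemma 1,
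$$\min_m q(m)=\dim G-\dim X(d)=\min_\lambda q(\lambda).$$
Each set of minimizers indexes the components of $X(d)$ of maximal dimension. The component labelled $m$ is also labelled $J(m)$. This proves part 1.

**Part 2.** Apply part 1 to the Jordan type with the single column $d$. This gives
$$q(d)\ge\min_m q(m)\ge\ell(d)\qquad\text{for all }d\in\mathbb N^I.$$
The rearrangement inequality, applied to each arrow, gives
$$q(d\vee e)+q(d\wedge e)\le q(d)+q(e).$$
So the zero set $E$ of the nonnegative function $q-\ell$ is closed under $\vee$ and $\wedge$.

For a Kostant partition $m$ of $d$, we have $q(m)\ge\ell(d)$, with equality exactly when all its parts lie in $E$. For $|\lambda|=d$, we have $q(\lambda)\ge\ell(d)$, with equality exactly when all columns lie in $E$. If the common minimum in part 1 exceeds $\ell(d)$, neither equality occurs. Otherwise part 1 gives the required bijection.

If all parts of $m$ are real roots in $E$, the corresponding representation $M$ has $r(M)=q(m)=q(J(M))$. It is canonically recoverable by Lemma 1. ∎

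## 5. Proof of Theorem C

### 5.1 Paths and cycles

Suppose $Q$ is an oriented cycle graph or path, with any directions on its edges. For a path, extend dimension vectors by zero at both ends. Then $q(d)=\frac12\sum_a(d_a-d_{a-1})^2$. Given signs $\varepsilon_a$, put
$$\ell(d)=\tfrac12\sum_a\varepsilon_a(d_a-d_{a-1}).$$
We have $q(d)\ge\ell(d)$, with equality exactly when $d_a-d_{a-1}\in\{0,\varepsilon_a\}$ for all $a$. So a Jordan type has all columns in $E$ exactly when it satisfies the horizontal strip conditions of §1.5.

The positive roots are the vectors $\alpha_a+\dots+\alpha_{b-1}$ with $a<b$, and $\ell$ takes the value $(\varepsilon_a-\varepsilon_b)/2$ on such a root. On a path, the roots in $E$ are therefore the boxes. On the $n$-cycle they are the orbits of boxes, together with the imaginary roots $k\delta$, where $k\ge1$ and $\delta=(1,\dots,1)$. Theorem B gives two facts.

**(P)** On a path, let $M$ be a direct sum of interval modules $[a,b-1]$ indexed by boxes $(a,b)$. Then $J(M)$ satisfies the horizontal strip conditions, and $M$ is canonically recoverable.

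**(Cy)** On the cycle, identify $(f,\nu)$ with the Kostant partition having box multiplicities $f$ and imaginary parts $\nu_j\delta$. Then $J$ is a size-preserving bijection from these pairs to cylindric partitions.

We also need the known computation of $J$ on a path [GPT, D3].

**(GK)** For any sum $M$ of interval modules on a path, $J(M)^i$ is the Greene–Kleitman partition of the intervals containing $i$. They are weighted by multiplicity and ordered by $\preceq_L\times\preceq_R$.

We recall the reason. For two overlapping intervals, a nonzero morphism exists exactly in the direction of this order, and it is a scalar on the overlap. Replace each interval by a chain whose size is its multiplicity. Then apply the Gansner–Saks theorem [G]: a general matrix supported on the strict order of a finite poset has the Greene–Kleitman partition as its Jordan type.

This reasoning does not apply directly on the cycle, where periodicity forces some matrix entries to coincide. We use finite windows instead.

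### 5.2 A finite model

Write $\Phi$ for the map in Theorem C. Given $(f,\nu)$, choose $K\ge1$ with $b-a\le K$ on the support of $f$. Let $\Omega\subset\mathbb Z$ be any finite interval with at least $K+n+2$ vertices. Choose $A<B$ so that $\Omega$, and the ends of all supported boxes whose intervals meet $\Omega$, lie strictly between $A$ and $B$.

Let $s$ be the number of parts of $\nu$. Reset the signs at $A-s,\dots,A-1$ to $+1$, and those at $B+1,\dots,B+s$ to $-1$. Match the first set, in increasing $\prec_L$ order, with the second set, in decreasing $\prec_R$ order. This produces $s$ mutually incomparable *long boxes*. Each compares with the supported boxes meeting $\Omega$ exactly as $(-\infty,\infty)$ does.

Take a finite path, oriented by $o$, that contains all these intervals. On it, let $M$ be the sum of the original boxes meeting $\Omega$, with multiplicities $f$, and the long boxes, with multiplicities $\nu_j$. By (GK),
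$$J(M)^i=\Phi(f,\nu)^i\qquad(i\in\Omega).$$
By (P), these partitions satisfy the horizontal strip conditions within $\Omega$. The window is arbitrary and $\Phi(f,\nu)$ is periodic. So $\Phi(f,\nu)$ is a cylindric partition.

### 5.3 Injectivity and surjectivity

Put $\lambda=\Phi(f,\nu)$. Let $Z_{\lambda|\Omega}$ be the variety of §2 for the subquiver on $\Omega$. Restriction gives a morphism
$$Z_{J(M)}\to Z_{\lambda|\Omega}.$$
It is surjective, because one can put zero maps on the remaining arrows. By (P), a general point of $Z_{J(M)}$ is isomorphic to $M$ with a general nilpotent endomorphism. So a general point $(x,N)$ of $Z_{\lambda|\Omega}$ is the restriction of such a pair. We read off $f$ and $\nu$ from this point.

- The summands of $x$ avoiding both end vertices of $\Omega$ are the boxes in the interior of $\Omega$, with multiplicities $f$. Every supported orbit of boxes has a representative there. This determines $f$.
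- The summands of $x$ supported on all of $\Omega$ come exactly from the long boxes. They give a factor $\operatorname{Mat}_{|\nu|}(\mathbb C)$ of $\operatorname{End}x/\operatorname{rad}$. Before restriction there are no nonzero morphisms between distinct long boxes. So the image of $N$ in this factor is block diagonal, with general nilpotent blocks of sizes $\nu_j$. Its Jordan type is $\nu$.

If two pairs have the same image $\lambda$, use the same $K$ and $\Omega$ for both. The two resulting dense open subsets of the irreducible variety $Z_{\lambda|\Omega}$ meet. Reading off the data at a common point shows that the pairs agree. Thus $\Phi$ is injective.

Finally,
$$|\Phi(f,\nu)^i|=|\nu|+\sum_{a\le i<b}f(a,b),$$
so $\Phi$ preserves size vectors. By (Cy), its source and target have the same finite number of elements of each size. Hence $\Phi$ is bijective. ∎

## 6. How many of Dequêne's maps are distinct?

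Theorem 1 of [D2] also asserts that the Coxeter element giving the usual RSK is unique up to inverse. This holds only for certain shapes. Write $h_{11}$ and $h_{22}$ for the hook lengths of the cells $(1,1)$ and $(2,2)$ of a nonempty Young diagram $\mu$, with $h_{22}=0$ if that cell is absent.

**Proposition 5.** There are exactly $2^{h_{22}}$ distinct maps $\mathrm{RSK}_{\mu,c}$. Each arises from exactly $2^{h_{11}-h_{22}-1}$ Coxeter elements.

*Proof.* Use the dictionary of §1.5, with $n=h_{11}+1$, $\varepsilon_1=+1$ and $\varepsilon_n=-1$. Coxeter elements correspond to the $2^{h_{11}-1}$ choices of $o_2,\dots,o_{n-1}$.

The map is determined by which overlapping boxes are comparable. Conversely, it determines this relation: apply it to fillings with two entries equal to $1$ and all others $0$.

Boxes sharing an end are always comparable. Any other overlapping pair has four ends $a<a'<b'<b$. The boxes $(a,b')$ and $(a',b)$ are comparable exactly when $o_{a'}=o_{b'}$. The boxes $(a,b)$ and $(a',b')$ are comparable exactly when $o_{a'}\ne o_{b'}$.

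So the map records precisely whether $o_{a'}=o_{b'}$, for each box with $1<a'<b'<n$. These boxes are the cells outside the first row and column of $\mu$. If there are none, all the maps coincide. Otherwise they are the edges of a connected bipartite graph on $h_{22}+1$ vertices, so they prescribe exactly $h_{22}$ independent binary conditions. Both counts follow. ∎

For example, when $\mu=(3,2)$, four Coxeter elements give the usual RSK.
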